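# Affine Temperley–Lieb fusion is planar fusion: a short proof of the braided structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikhlef, building on work with Morin-Duchesne, proved that affine Temperley–Lieb modules form a braided monoidal category under their diagrammatic fusion product. We give a short proof from the definitions, valid for every loop weight and for all modules. An affine module is an ordinary Temperley–Lieb module with one extra operator, and the fusion product is the ordinary planar product with a one-line rule for that operator. For $q$ not a root of unity, the same rule identifies Ikhlef's subcategory $\mathcal Q$ with the product of two Temperley–Lieb categories. This proves the fusion rules, rigidity and factorisation of associativity matrices that Ikhlef obtained under additional assumptions or from computed cases.

## 1. Statements and previous work

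### 1.1 Definitions

Fix $q\in\mathbb C^\times$ and put $\beta=-q-q^{-1}$. Let $\mathsf T^a(N',N)$ be the span of non-crossing diagrams in an annulus with $N$ inputs and $N'$ outputs, up to isotopy fixing the boundary. A contractible loop is replaced by the factor $\beta$, and non-contractible loops are kept.

The *seam* is a fixed segment across the annulus, ending between the last and the first node of each boundary circle. Diagrams that avoid the seam span the ordinary Temperley–Lieb category $\mathsf T$. We call them *planar* and write $d\otimes d'$ for their juxtaposition.

We use the following diagrams.

- For $j\ge1$, the cap $c_j$ joins inputs $j,j+1$, and the cup $c_j^\dagger$ joins outputs $j,j+1$. Both are planar.
- The *wrap* $\gamma\in\mathsf T^a(N+2,N)$ connects input $i$ to output $i+1$, and joins the first and last outputs by an arc across the seam. It is written $c_0^\dagger$ in [Ik, IM].
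- For $N\geq1$, the rotation $\Omega=c_1\gamma$ carries the first node across the seam to the last position. It is invertible. For $N=0$, the diagram $f=c_1\gamma$ is the non-contractible loop.
- The full twist is $\theta=\Omega^N$, with $\theta=1$ for $N=0$. It commutes with every annular diagram.

An *affine module* is a linear functor $A$ from $\mathsf T^a$ to vector spaces. A *planar module* is such a functor on $\mathsf T$. Vectors in $A(N)$ have *degree* $N$. Let $\mathcal M$ be the category of affine modules. The vacuum module $V$ is spanned by the pairings in a disc. Thus $V(N)=\mathsf T(N,0)$, it is generated by the empty diagram $v_0$, and $\gamma v_0=c_1^\dagger v_0$.

Throughout, $u\in A(L)$, $v\in B(M)$ and $w\in C(K)$.

The *fusion product* $A\otimes B$ of [IM] is the affine module generated by bilinear symbols $u\cdot v$ of degree $L+M$, subject to

$$(d\otimes d')(u\cdot v)=du\cdot d'v\qquad(d,d'\text{ planar}),\tag{F1}$$

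$$\Omega(u\cdot v)=c_L(\Omega u\cdot\gamma v)\qquad(L\ge1).\tag{F2}$$

### 1.2 The theorems

**Theorem A** (the main theorem of [Ik]). *For every $q$, the formulas*

$$\alpha\big(u\cdot(v\cdot w)\big)=(u\cdot v)\cdot w,\qquad \ell(v_0\cdot u)=r(u\cdot v_0)=u,\qquad \sigma_{A,B}(u\cdot v)=\Omega^M(\theta^{-1}v\cdot u)$$

*define natural isomorphisms that make $(\mathcal M,\otimes,V)$ a braided monoidal category. Moreover,*

$$\sigma_{B,A}\,\sigma_{A,B}=\theta_{A\otimes B}\,(\theta_A^{-1}\otimes\theta_B^{-1}).\tag{1}$$

For the second theorem, recall the standard module $W_{k,x}$ of [GL], where $2k\in\mathbb Z_{\ge0}$ and $x\in\mathbb C^\times$. It is the universal affine module generated by a vector of degree $2k$ with the following properties. The vector is killed by all diagrams with fewer than $2k$ outputs. If $k>0$, then $\Omega$ acts on it by $x$. If $k=0$, then $f$ acts on it by $x+x^{-1}$.

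This vector spans $W_{k,x}(2k)$, so $W_{k,x}$ has a unique simple quotient $Q_{k,x}$. Put $Q_{-k,x}=Q_{k,1/x}$. Fix $a=q^{1/2}$ and, for positive integers $\lambda,\bar\lambda$, set

$$[\lambda,\bar\lambda]=Q_{(\lambda-\bar\lambda)/2,\;-a^{\lambda+\bar\lambda}}.$$

Let $\mathcal Q\subset\mathcal M$ be the full subcategory of finite direct sums of these modules.

Let $\mathcal C$ be the completion of $\mathsf T$ under finite direct sums and summands, with its Kauffman-bracket ribbon structure. Let $\mathcal C^{\rm rev}$ be the same category with inverse braiding and twist. Write $P_n$ for the Jones–Wenzl idempotent on $n$ strands.

**Theorem B.** *Suppose $q$ is not a root of unity. Then $\mathcal Q$ is closed under $\otimes$, and there is a braided monoidal equivalence, preserving twists,*

$$\Phi:\mathcal C\boxtimes\mathcal C^{\rm rev}\longrightarrow\mathcal Q,\qquad P_{\lambda-1}\boxtimes P_{\bar\lambda-1}\longmapsto[\lambda,\bar\lambda].$$

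*In particular:*

1. *$\mathcal Q$ is a semisimple ribbon category with twist $\theta$.*
2. *Each $[\lambda,\bar\lambda]$ is self-dual, with quantum dimension $[\lambda]_{-q}[\bar\lambda]_{-q}$, where $[n]_t=(t^n-t^{-n})/(t-t^{-1})$.*
3. *$[\lambda,\bar\lambda]\otimes[\mu,\bar\mu]\cong\bigoplus_{\nu,\bar\nu}[\nu,\bar\nu]$, where $\nu=|\lambda-\mu|+1,\,|\lambda-\mu|+3,\dots,\lambda+\mu-1$, and likewise for $\bar\nu$.*
4. *In suitable bases, each associativity matrix of $\mathcal Q$ is the Kronecker product of the $U_q(sl_2)$ associativity matrices for the unbarred and barred labels.*

### 1.3 Previous work

The existing proof of Theorem A occupies two papers. Ikhlef and Morin-Duchesne [IM] present $\mathsf T^a$ by generators and relations and study diagrams on discs with two and three holes. They construct the unit and commutativity isomorphisms, and prove associativity through an auxiliary triple product. Ikhlef [Ik] takes these isomorphisms from [IM] and verifies naturality and coherence. The main difficulty is to show that the associator is well defined on $u\cdot D(v\cdot w)$ for an arbitrary annular diagram $D$.

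Statements 1–4 of Theorem B were put forward in [Ik]. There the fusion rules depend on an assumed linear independence of link states. The scalar that gives rigidity and the quantum dimensions is obtained by computer for labels up to 7. Statement 4 is supported by examples.

There is also a general theory relating annular modules to Drinfeld centres.

- Das, Ghosh and Gupta [DGG] treat subfactor planar algebras, and Jaklitsch and Yamashita [JY] treat semisimple spherical categories. These hypotheses do not cover $\mathsf T$ for all $q$.
- Pastro and Street [PS], extending work of Tambara, describe the centre of a Day convolution category as a functor category. Lan [La] identifies modules over the tube category of any rigid category with a relative centre. Mousaaid and Savage [MS] relate cylindrical diagrams to the horizontal trace.
- For $q$ not a root of unity, Alqady [Al] uses ultraproducts to show that the centre of $\mathcal C$ is monoidally equivalent to $\mathcal C\boxtimes\mathcal C^{\rm rev}\boxtimes\mathrm{Rep}(\mathbb Z/2)$.

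Our guiding idea comes from this theory. The wrap is a half-braiding with one leg bent, and $\Phi$ corresponds to the canonical functor into the centre. Deducing Theorem A from the general results would still require matching their product and braiding with (F1), (F2) and $\sigma$. We use none of these results.

### 1.4 What is new

The proof of Theorem A is new. Its key step, Proposition 2, says that $A\otimes B$ is already the *planar* module presented by (F1) alone. Relation (F2) only specifies how $\gamma$ acts on that module. The associator, unitors, pentagon and triangle are therefore inherited from juxtaposition of planar diagrams.

This removes the two- and three-holed diagram spaces, the affine triple product and the rewriting of annular words. Section 2 contains the whole proof, including the well-definedness of every map, and relies on no cited theorem.

Section 3 proves statements 1–4 unconditionally. Its only external inputs are textbook facts about the ordinary Temperley–Lieb category. It needs no Gram matrices, dimension formulas for affine modules, or computer algebra.

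## 2. Proof of Theorem A

### 2.1 Cutting the annulus

**Lemma 1.** *An affine module is the same as a planar module $A$ with linear maps $\gamma:A(N)\to A(N+2)$ such that*

$$\gamma\, d=(1\otimes d\otimes1)\,\gamma\qquad(d\text{ planar}),\tag{W1}$$

$$c_1\gamma^2=c_{N+1}^\dagger,\qquad c_{N+3}\gamma^2=c_1^\dagger\qquad\text{on }A(N).\tag{W2}$$

*Affine morphisms are the planar morphisms that commute with $\gamma$.*

In words, (W2) says that joining the left ends of two nested wraps leaves a cup on the right, and vice versa.

*Proof.* The relations hold for diagrams. Conversely, suppose $\gamma$ satisfies them.

Let $D$ be an annular diagram with $N$ inputs that meets the seam transversally in $k$ points. Cut along the seam, and regard the $k$ cut ends on each side as further inputs. This gives a planar diagram $D^\circ$ with $k+N+k$ inputs, and $D=D^\circ\gamma^k$. Define the action of $D$ by this formula.

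An isotopy in general position changes $D^\circ$ only when a turning point passes through the seam. Consider such a move, removing two consecutive intersection points, and suppose the turning point lies on the left of the cut rectangle. Then $D^\circ=d\,c_{j+1}$ with $d$ planar and $k=j+2+i$. By (W1) and (W2),

$$d\,c_{j+1}\gamma^{j+2+i}=d\,\gamma^j(c_1\gamma^2)\gamma^i=d\,\gamma^jc^\dagger_{N+2i+1}\gamma^i=d\,c^\dagger_{N+2i+j+1}\gamma^{j+i}.$$

The last expression is the action assigned to the diagram after the move. A turning point on the right is handled by the other half of (W2). So the action is invariant under isotopy.

Contractible loops can be moved off the seam, where each contributes $\beta$. If $D_2$ meets the seam $k$ times, then $(D_2D_1)^\circ=D_2^\circ(1_k\otimes D_1^\circ\otimes1_k)$, so (W1) shows that the action respects composition. The statement about morphisms follows from $D=D^\circ\gamma^k$. ∎

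By (W1), a planar morphism commutes with $\gamma$ as soon as it does so on a set of planar generators. We use this repeatedly.

### 2.2 The planar product

For planar modules $A,B$, let $A\odot B$ be the planar module generated by bilinear symbols $u\cdot v$ subject only to (F1). This is Day's convolution product [Da]. A morphism $A\odot B\to Z$ is the same as a *pairing*, meaning a family of bilinear maps $\phi:A(L)\times B(M)\to Z(L+M)$ with $(d\otimes d')\phi(u,v)=\phi(du,d'v)$.

We recall why $\odot$ is monoidal. Morphisms $(A\odot B)\odot C\to Z$ correspond to trilinear families $t$ with

$$(d\otimes d'\otimes d'')\,t(u,v,w)=t(du,d'v,d''w).$$

Indeed, for fixed $w$ such a family is a pairing into the module $N\mapsto Z(N+K)$, on which $d$ acts as $d\otimes1_K$. It therefore extends uniquely to $A\odot B$, and these extensions form a pairing of $A\odot B$ with $C$. The same families describe morphisms out of $A\odot(B\odot C)$. This gives the isomorphism $\alpha$.

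The pairing $(dv_0,u)\mapsto(d\otimes1_L)u$ defines $\ell$, with inverse $u\mapsto v_0\cdot u$. The map $r$ is defined symmetrically.

By (F1), every iterated product is generated over $\mathsf T$ by iterated products of vectors. On these generators $\alpha$ only moves brackets, and $\ell,r$ only delete $v_0$. Naturality, the pentagon and the triangle follow.

For $0\le k\le\min(L,M)$, write

$$u*_kv=c_{L-k+1}\cdots c_{L-1}c_L\,(u\cdot v).$$

This joins the last $k$ nodes of $u$ to the first $k$ nodes of $v$ by nested caps. In particular $u*_0v=u\cdot v$.

### 2.3 Fusion is the planar product

**Proposition 2.** *For affine modules $A$ and $B$, the planar module $A\odot B$ has a unique affine structure with*

$$\gamma(u\cdot v)=\gamma u*_1\gamma v.\tag{2}$$

*With this structure it is isomorphic to $A\otimes B$ by $u\cdot v\mapsto u\cdot v$.*

Rule (2) says that an arc around both factors is an arc around the first joined to an arc around the second.

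*Proof.* Let $d$ act on the spaces $(A\odot B)(N+2)$ as $1\otimes d\otimes1$. By (W1) in $A$ and $B$, the map $(u,v)\mapsto\gamma u*_1\gamma v$ is a pairing into this planar module. Hence (2) defines a unique $\gamma$ satisfying (W1). It follows that

$$\gamma(u*_kv)=\gamma u*_{k+1}\gamma v.\tag{3}$$

Each side $h$ of the first relation in (W2) satisfies $hd=(d\otimes1_2)h$ for planar $d$. So it suffices to check that relation on generators:

$$c_1\gamma^2(u\cdot v)=(c_1\gamma^2u)*_2\gamma^2v=(c^\dagger_{L+1}u)*_2\gamma^2v=u\cdot c_1\gamma^2v=u\cdot c^\dagger_{M+1}v.$$

The third equality straightens a planar strand. The second relation in (W2) is the mirror image. By Lemma 1, $A\odot B$ is an affine module.

Affine morphisms $A\odot B\to Z$ are now the pairings that satisfy

$$\gamma\,\phi(u,v)=c_{L+2}\,\phi(\gamma u,\gamma v).\tag{4}$$

By definition, affine morphisms $A\otimes B\to Z$ are the pairings that satisfy

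$$\Omega\,\phi(u,v)=c_L\,\phi(\Omega u,\gamma v)\qquad(L\ge1).\tag{5}$$

Applying $c_1$ to (4) gives (5), because $c_1\gamma=\Omega$ and $c_1c_{L+2}=c_Lc_1$ for $L\geq1$. Replacing $u$ by $c_1^\dagger u$ in (5) gives (4), because $\Omega c_1^\dagger=\gamma$. The two modules thus have the same universal property. ∎

We identify $A\otimes B$ with $A\odot B$ from now on. The planar associator commutes with $\gamma$, since

$$\gamma\big(u\cdot(v\cdot w)\big)=\gamma u*_1(\gamma v*_1\gamma w),\qquad \gamma\big((u\cdot v)\cdot w\big)=(\gamma u*_1\gamma v)*_1\gamma w.$$

So does the left unitor, since $\ell\gamma(v_0\cdot u)=c_2c_1^\dagger\gamma u=\gamma u$. The right unitor is symmetric. Hence $\alpha,\ell,r$ are affine isomorphisms, and $\mathcal M$ is monoidal by §2.2. We now suppress associators.

### 2.4 The braiding

**The map $\sigma$ is well defined.** For $d\in\mathsf T(L',L)$ and $d'\in\mathsf T(M',M)$, sliding $d'$ across the seam gives

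$$\Omega^{M'}(d'\otimes d)=(d\otimes d')\,\Omega^M.$$

Since $\theta$ is central, $(u,v)\mapsto\Omega^M(\theta^{-1}v\cdot u)$ is a pairing. It defines a planar morphism $\sigma_{A,B}$, and the formula shows that it is natural in $A$ and $B$.

By (W1), $\Omega^M=c_1c_2\cdots c_M\gamma^M$. Together with (3), this gives $\Omega^M(v\cdot u)=\theta v*_M\gamma^Mu$. We obtain a second formula, which also appears in [Ik]:

$$\sigma(u\cdot v)=v*_M\gamma^Mu.\tag{6}$$

**It is affine.** We compute on generators:

$$\begin{aligned}
\sigma\gamma(u\cdot v)&=c_{L+2}\big(\gamma v*_{M+2}\gamma^{M+3}u\big)&&\text{by (2) and (6)}\\
&=\gamma v*_{M+2}\gamma^{M+1}c_{L+3}\gamma^2u&&\text{by (W1)}\\
&=\gamma v*_{M+2}c^\dagger_{M+2}\gamma^{M+1}u&&\text{by (W2) and (W1)}\\
&=\gamma v*_{M+1}\gamma^{M+1}u&&\text{by straightening a strand}\\
&=\gamma\sigma(u\cdot v)&&\text{by (3) and (6).}
\end{aligned}$$

**It is invertible.** Because $\sigma_{B,A}$ commutes with $\Omega$,

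$$\sigma_{B,A}\sigma_{A,B}(u\cdot v)=\Omega^M\sigma_{B,A}(\theta^{-1}v\cdot u)=\Omega^{M+L}(\theta^{-1}u\cdot\theta^{-1}v).$$

This is (1). The right side of (1) is invertible for all $A,B$, so $\sigma_{A,B}$ is invertible.

**The hexagons hold.** By (6) and (3),

$$\begin{aligned}
(1\otimes\sigma_{A,C})(\sigma_{A,B}\otimes1)(u\cdot v\cdot w)&=v*_M\big(w*_K\gamma^{K+M}u\big)\\
&=(v\cdot w)*_{M+K}\gamma^{M+K}u=\sigma_{A,B\otimes C}(u\cdot v\cdot w),\\[4pt]
(\sigma_{A,C}\otimes1)(1\otimes\sigma_{B,C})(u\cdot v\cdot w)&=\big(w*_K\gamma^Ku\big)*_K\gamma^Kv\\
&=w*_K\gamma^K(u\cdot v)=\sigma_{A\otimes B,C}(u\cdot v\cdot w).
\end{aligned}$$

This proves Theorem A. ∎

No scalar was inverted, so the same proof works over any commutative ring and for any loop weight.

## 3. Proof of Theorem B

From now on $q$ is not a root of unity. We use the following standard facts about planar diagrams; see [KL], [Li, Chs. 13–14], [Tu, Ch. XII] and [CFS].

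**(T1)** Interpret the two crossings as $b^{\pm1}=a^{\pm1}1_2+a^{\mp1}c_1^\dagger c_1$. A tangle diagram then defines a morphism of $\mathsf T$ that is invariant under regular isotopy. This makes $\mathcal C$ a ribbon category, with twist $-a^3$ on one strand.

**(T2)** The idempotent $P_n$ is nonzero and invariant under exchanging inputs and outputs. It satisfies $c_jP_n=0$ and $P_nc_j^\dagger=0$ for $1\le j<n$. The difference $P_n-1$ is a combination of diagrams that factor through fewer than $n$ nodes. A loop encircling $P_n$ multiplies it by $-q^{n+1}-q^{-n-1}$.

**(T3)** The category $\mathcal C$ is semisimple. Its simple objects are the $P_n$, which are self-dual of dimension $[n+1]_{-q}$. It is monoidally equivalent to the category of finite-dimensional type 1 modules of $U_q(sl_2)$, with $P_n$ corresponding to the simple module of dimension $n+1$.

We draw $b$ with the strand from the first input to the second output on top, and write $b_j$ for $b$ acting at positions $j,j+1$.

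### 3.1 The functor

Let $X_\pm$ be the free planar module $\mathsf T(-,1)$, with generator $g_1$. Set

$$\gamma g_1=b_2^{\pm1}c_1^\dagger g_1=\big(a^{\pm1}c_1^\dagger+a^{\mp1}c_2^\dagger\big)g_1,\tag{7}$$

and extend $\gamma$ by (W1). This is the null-state relation of [Ik], used here as a definition. The wrap passes over the strand in $X_+$ and under it in $X_-$. Each relation in (W2) is a second Reidemeister move, so $X_\pm$ is affine by Lemma 1.

By Proposition 2, the product $X_{\epsilon_1}\otimes\dots\otimes X_{\epsilon_n}$ is the free planar module $\mathsf T(-,n)$ on $g_n=g_1\cdots g_1$. On this generator, $\gamma$ adds an arc that passes over the strands with $\epsilon_i=+$ and under the others.

For $d\in\mathsf T(n',n)$, let $d^t$ be $d$ with inputs and outputs exchanged. Define the planar morphism

$$\Phi_\pm(d):X_\pm^{\otimes n}\to X_\pm^{\otimes n'},\qquad g_n\mapsto d^tg_{n'}.$$

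It commutes with $\gamma$, because an arc slides over, or under, the diagram $d^t$. This defines monoidal functors $\Phi_\pm:\mathsf T\to\mathcal M$. They extend to $\mathcal C$, since $\mathcal M$ has direct sums and its idempotents split.

For $\epsilon,\delta\in\{\pm1\}$, formulas (6) and (7) give

$$\sigma_{X_\epsilon,X_\delta}(g_2)=c_1\big(a^{\epsilon}c_2^\dagger+a^{-\epsilon}c_3^\dagger\big)g_2=b^{\epsilon}g_2,\qquad \theta_{X_\epsilon}=a^{\epsilon}\beta+a^{-\epsilon}=-a^{3\epsilon}.$$

So on single strands, $\Phi_+:\mathcal C\to\mathcal M$ and $\Phi_-:\mathcal C^{\rm rev}\to\mathcal M$ preserve braidings and twists, and the double braiding of $X_+$ with $X_-$ is the identity. These properties extend to tensor powers by the hexagons and (1). They extend to sums and summands by naturality.

Define

$$\Phi(U\boxtimes U')=\Phi_+(U)\otimes\Phi_-(U').$$

As usual (compare [EGNO, §8.6]), exchanging the two middle factors by $\sigma$ makes $\Phi$ monoidal. It preserves braidings and twists because the double braiding between the images of $\Phi_+$ and $\Phi_-$ is trivial.

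### 3.2 The simple objects

**Lemma 3.** $\Phi(P_m\boxtimes P_n)\cong[m+1,n+1]$.

*Proof.* Put $\lambda=m+1$, $\bar\lambda=n+1$ and $E=\Phi(P_m\boxtimes P_n)$. Then

$$E(N)=\mathsf T(N,m+n)\,p,\qquad p=(P_m\otimes P_n)g_{m+n}\neq0.$$

By (T2), a planar diagram kills $p$ unless all its caps are nested and join the first block of inputs to the second. Such a diagram has at most $\min(m,n)$ caps, and only one such diagram has $|m-n|$ outputs. Also, a diagram with more than $m+n$ outputs has a cup on two adjacent outputs. Therefore

$$\dim E(|m-n|)\le1,\qquad P_jE(j)=0\quad\text{for }j>m+n.\tag{8}$$

We now compare two evaluations of the braid transfer matrices, a familiar device also used in [Ik, App. A]. In degree $N$ they are

$$F_\pm=c_1\,b_2^{\pm1}\cdots b_{N+1}^{\pm1}\,\gamma.$$

The operator $F_+$ closes the wrap by bringing its right end back under all the strands, and $F_-$ brings it back over them. Both commute with planar diagrams, by (W1) and (T1).

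On $p$, the wrap passes over $P_m$ and under $P_n$. So the loop created by $F_+$ encircles only $P_m$, and the loop created by $F_-$ encircles only $P_n$. Since $p$ generates $E$ over $\mathsf T$, (T2) gives

$$F_+=-q^\lambda-q^{-\lambda},\qquad F_-=-q^{\bar\lambda}-q^{-\bar\lambda}\qquad\text{on }E.\tag{9}$$

Let $S$ be any nonzero affine subquotient of $E$, and let $j$ be least with $S(j)\ne0$. Diagrams that factor through fewer than $j$ nodes vanish on $S(j)$. Hence $P_j$ acts there as the identity, and (8) gives $j\le m+n<\lambda+\bar\lambda$.

*Suppose $j=0$.* In degree zero $F_+=F_-=f$. Since $q$ is not a root of unity, (9) forces $\lambda=\bar\lambda$. Moreover $f=x+x^{-1}$ on $S(0)$, with $x=-a^{\lambda+\bar\lambda}$.

*Suppose $j>0$.* Resolve the $j$ crossings of $F_\pm$. If two neighbouring crossings are resolved differently, the resulting diagram joins two adjacent inputs or two adjacent outputs, so it vanishes on $S(j)$. The two remaining terms give

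$$F_\pm=a^{\pm j}\Omega+a^{\mp j}\Omega^{-1}\qquad\text{on }S(j).$$

Let $x$ be an eigenvalue of $\Omega$ on the finite-dimensional space $S(j)$. By (9), there are signs $s,s'$ such that

$$a^jx=-q^{s\lambda},\qquad a^{-j}x=-q^{s'\bar\lambda}.$$

Dividing gives $q^j=q^{s\lambda-s'\bar\lambda}$, so $j=s\lambda-s'\bar\lambda$. The bounds $0<j<\lambda+\bar\lambda$ force $s=s'$. Hence

$$j=s(\lambda-\bar\lambda),\qquad x=-a^{s(\lambda+\bar\lambda)}.$$

In both cases $j=|m-n|$. If $E$ had a nonzero proper submodule, then both it and the quotient would be nonzero in degree $|m-n|$, contradicting (8). So $E$ is simple.

Finally take $S=E$. Its lowest-degree vector satisfies the defining relations of $W_{j/2,x}$, with $j$ and $x$ as just found. Thus $E\cong Q_{j/2,x}=[\lambda,\bar\lambda]$. ∎

### 3.3 Conclusion

By Lemma 3, $\Phi$ sends the simple objects of the semisimple category $\mathcal C\boxtimes\mathcal C^{\rm rev}$ to the simple modules $[\lambda,\bar\lambda]$. These are pairwise non-isomorphic by (9). Each has only scalar endomorphisms, because it is generated by a one-dimensional component. Hence $\Phi$ is fully faithful, with essential image $\mathcal Q$. In particular, $\mathcal Q$ is closed under $\otimes$.

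Statements 1–3 now follow from (T1), (T3) and the Clebsch–Gordan rule, applied in each factor. For statement 4, choose trivalent vertices in $\mathcal C$, and take the images under $\Phi$ of their products as trivalent vertices in $\mathcal Q$. The associator of $\mathcal C\boxtimes\mathcal C^{\rm rev}$ is the product of two copies of the associator of $\mathcal C$. Its matrices in these bases are therefore the stated Kronecker products. ∎
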